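\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{frontmatter}

\title{The automorphism group of a self-orthogonal $[67,31,16]$ code is trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baek and Kim have shown that a self-dual binary $[72,36,16]$ code has at most two automorphisms. We extend this bound to every self-orthogonal $[n,k,d]$ code with $d\geq 16$, $k\geq 31$ and $n-k\leq 36$, and we show that the group is trivial when $n$ is odd. To do so we prove, without a computer, that each such code is a shortening of a unique self-dual $[72,36,16]$ code, to which all its automorphisms extend. A similar extension theorem holds in every length $24m$. The existence of the $[72,36,16]$ code remains open, but it is equivalent to that of a self-orthogonal $[67,31,16]$ code.
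\end{abstract}

\end{frontmatter}

\section{Introduction}

A binary linear code $\EE\leq\F_2^n$ is \emph{self-orthogonal} if $\EE\subseteq\EE^\perp$, \emph{self-dual} if $\EE=\EE^\perp$, and \emph{doubly-even} if all its weights are multiples of $4$. A self-dual code of length $24m$ has minimum distance at most $4m+4$ \cite{MS,Rains}, and it is called \emph{extremal} when equality holds. Examples are known only for $m=1$ and $m=2$. The case $m=3$ was raised by Sloane \cite{Sloane} in 1973.

Much of the work on this case concerns the automorphism group. By excluding the elementary abelian group of order $8$, Borello \cite{Borello} completed the proof that the group has order at most $5$. Yorgov and Yorgov \cite{YY} then removed the cyclic group of order $4$. Recently Baek and Kim \cite{BK} proved that the order is at most $2$. They also report that a preprint of Tomar announces that the group is trivial, and that a preprint of McGuire excludes order $3$. We know these two preprints only through \cite{BK}, and no proof below depends on them.

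If Tomar's announcement is correct, then for the self-dual code itself only the question of existence is left. We do not settle that question, and we do not lower the bound of \cite{BK} for that code. What we improve is the hypothesis: the code may be shorter, and it need not be self-dual.

\begin{theorem}\label{main}
Let $\EE$ be a binary self-orthogonal $[n,k,d]$ code such that either
\begin{itemize}
\item[(i)] $d\geq 16$, $k\geq 31$ and $n-k\leq 36$, or
\item[(ii)] $d\geq 14$, $k\geq 32$ and $n-k\leq 35$.
\end{itemize}
Then $\Aut(\EE)$ is isomorphic to a subgroup of the automorphism group of a self-dual $[72,36,16]$ code. It has order at most $2$, and it is trivial if $n$ is odd.
\end{theorem}

The case $(n,k)=(72,36)$ is the theorem of Baek and Kim, which we use. With Tomar's result, $\Aut(\EE)$ would be trivial for even $n$ as well. The new ingredient is the following extension theorem, in which $\CC_T$ denotes the code $\CC$ shortened on $T$.

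\begin{theorem}\label{ext}
Let $m\geq1$ and $0\leq t\leq 5$, and let $\EE$ be a self-orthogonal $[24m-t,12m-t,d]$ code with $d\geq 4m+4$. If $t=5$ and $m\neq3$, assume also that $\EE$ is doubly-even. Then:
\begin{itemize}
\item[(a)] $\EE$ is doubly-even, and $\EE=\CC_T$ for an extremal self-dual code $\CC$ of length $24m$ and a set $T$ of $t$ coordinates;
\item[(b)] $\CC$ is unique up to permutations of $T$;
\item[(c)] restriction is an isomorphism from the stabilizer of $T$ in $\Aut(\CC)$ onto $\Aut(\EE)$.
\end{itemize}
\end{theorem}

For $t=0$ this is the theorem of Rains \cite[Theorem 5]{Rains} that an extremal code of length $24m$ is doubly-even. For $m=1$, uniqueness results of this kind go back to Dodunekov and Encheva \cite{DE}. Other objects whose existence is equivalent to that of an extremal code are certain self-orthogonal $5$-designs \cite{HKM,Harada}.

The techniques are Delsarte's polynomial method \cite{Delsarte}, the shadow of Conway and Sloane \cite{CS}, used in the manner of \cite{Rains,BN}, and gluing. One polynomial shows that $\EE^\perp$ has no word of small weight. This makes the code obtained by gluing $t$ new coordinates to $\EE$ extremal. Three more polynomials remove the assumption that $\EE$ is doubly-even. Apart from the quoted theorem of \cite{BK}, nothing relies on a computer.

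\section{Basic definitions and notations}

For a code $\EE\leq\F_2^n$ and a set $U$ of coordinates we use the following notations:
\begin{itemize}
\item $\one$ is the all-ones vector and $e_p$ is the $p$-th unit vector;
\item $\EE^U$ is the code obtained by deleting the coordinates in $U$;
\item $\EE_U$ is obtained in the same way from the words that vanish on $U$, so that $(\EE_U)^\perp=(\EE^\perp)^U$;
\item $A_j$ and $B_j$ are the numbers of words of weight $j$ in $\EE$ and in $\EE^\perp$;
\item $\Aut(\EE)$ is the group of coordinate permutations preserving $\EE$.
\end{itemize}

Let $\EE$ be self-orthogonal. Then $\one+\EE\subseteq\EE^\perp$, so
\begin{equation}\label{compl}
A_{n-j}\leq B_j\qquad(0\leq j\leq n).
\end{equation}
The map $c\mapsto\wt(c)/2 \bmod 2$ is linear on $\EE$. Its kernel $\EE_0$ is doubly-even and invariant under $\Aut(\EE)$. The \emph{shadow}
$$\Sh:=\{x\in\F_2^n \mid x\cdot c\equiv\wt(c)/2 \!\!\pmod 2\ \text{ for all } c\in\EE\}$$
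is a coset of $\EE^\perp$, and $S_j$ denotes the number of its vectors of weight $j$. We have $S_0=0$ unless $\EE$ is doubly-even.

We write $[z^j]G$ for the coefficient of $z^j$ in a power series $G$. The Krawtchouk polynomials are $K_j(w):=[z^j](1-z)^w(1+z)^{n-w}$. They satisfy $K_j(\wt(c))=\sum_{\wt(x)=j}(-1)^{x\cdot c}$. Hence, for $f=\sum_jf_jK_j$,
\begin{align}
\sum_{c\in\EE}f(\wt(c))&=|\EE|\sum_jf_jB_j,\label{mw}\\
\sum_{c\in\EE}(-1)^{\wt(c)/2}f(\wt(c))&=|\EE|\sum_jf_jS_j.\label{sh}
\end{align}

We quote three results about an extremal self-dual code $\CC$ of length $24m$.
\begin{itemize}
\item[(R1)] $\CC$ is doubly-even \cite{Rains}, and its words of weight $4m+4$ form a $5$-design \cite{AM}.
\item[(R2)] If $m\neq1,5$, an involution in $\Aut(\CC)$ fixes no coordinate \cite{Bou}.
\item[(R3)] If $m=3$, then $|\Aut(\CC)|\leq2$ \cite[Theorem 1.1]{BK}.
\end{itemize}

\section{Preliminary observations}

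For integers $b$ and $0\leq r\leq n$ put
$$\Phi_{b,r}(w):=8^r\binom{(b-w)/4}{r}.$$
This polynomial has degree $r$ and vanishes at $w=b,\,b-4,\ldots,b-4(r-1)$.

\begin{lemma}\label{expand}
For $0\leq j\leq r$, the coefficient of $K_j$ in $\Phi_{b,r}$ is
$$[z^{r-j}]\,(1-z)^{4r-1-b}(1+z)^{b+3-n}(1+z^2)^{-r-1}.$$
\end{lemma}

\begin{proof}
The number $\binom yr$ is the residue of $(1+u)^yu^{-r-1}\,du$ at $0$. Substitute
$$u=\Big(\frac{1+z}{1-z}\Big)^4-1=\frac{8z(1+z^2)}{(1-z)^4},\qquad du=\frac{8(1+z)^3}{(1-z)^5}\,dz.$$
This gives
$$8^r\binom yr=[z^r]\,(1+z)^{4y+3}(1-z)^{4r-1-4y}(1+z^2)^{-r-1}.$$
Now put $4y=b-w$ and factor out $(1-z)^w(1+z)^{n-w}=\sum_jK_j(w)z^j$.
\end{proof}

The next lemma concerns the length just below the range of Theorem \ref{ext}.

\begin{lemma}\label{key}
Let $\EE$ be a doubly-even code of length $n=24m-6$, dimension at least $12m-6$ and minimum distance at least $4m+4$. Then $\dim\EE=12m-6$, every nonzero word of $\EE^\perp$ has weight at least $4m-2$, and the words of weight $4m-2$ in $\EE^\perp$ lie in $\one+\EE$.
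\end{lemma}

\begin{proof}
Let $f:=\Phi_{20m-8,\,4m-2}=\sum_jf_jK_j$. By Lemma \ref{expand},
$$f_j=[z^{4m-2-j}]\,(1-z)^{-2}(1-z^4)^{1-4m}>0\qquad(0\leq j\leq4m-2).$$
The coefficient of $z^{4l+2}$ in $(1-z)^{-2}$ is $4l+3=[s^l](3+s)(1-s)^{-2}$. Hence
$$f_0=[s^{m-1}]\frac{3+s}{(1-s)^{4m+1}}=3\binom{5m-2}{m-1}+4\binom{5m-2}{m-2}.$$
Since $\binom{5m-2}{m-2}=\frac{m-1}{4m}\binom{5m-2}{m-1}$, this equals $\frac{4m-1}{m}\binom{5m-2}{m-1}=\binom{5m-2}{m}$. Therefore
$$f(0)=8^{4m-2}\binom{5m-2}{4m-2}=2^{12m-6}f_0.$$

The polynomial $f$ vanishes at $4m+4,4m+8,\ldots,20m-8$. The other possible nonzero weights of $\EE$ are $n-j_i$, where $j_i:=4m-2-4i$ and $0\leq i\leq m-1$. Put $a_i:=\binom{4m-2+i}{i}=[s^i](1-s)^{1-4m}$. Then
$$f(n-j_i)=8^{4m-2}\binom{-1-i}{4m-2}=2^{12m-6}a_i,\qquad f_{j_i}=\sum_{l=0}^i(4l+1)a_{i-l}.$$
So $f_{j_i}\geq a_i$, with equality only for $i=0$. Identity \eqref{mw} now reads
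$$2^{12m-6}\Big(f_0+\sum_{i=0}^{m-1}a_iA_{n-j_i}\Big)=|\EE|\Big(f_0+\sum_{j=1}^{4m-2}f_jB_j\Big).$$
By \eqref{compl}, the bracket on the left is at most the bracket on the right. Since $|\EE|\geq2^{12m-6}$, we must have $|\EE|=2^{12m-6}$ and the brackets must be equal. This forces $B_j=0$ for $1\leq j\leq4m-3$ and $B_{4m-2}=A_{n-(4m-2)}$.
\end{proof}

\begin{coro}\label{dual}
Let $0\leq t\leq5$, and let $\EE$ be a doubly-even $[24m-t,12m-t,d]$ code with $d\geq4m+4$. Every nonzero $x\in\EE^\perp$ satisfies $\wt(x)\geq4m+4-t$, and equality implies $x\in\one+\EE$.
\end{coro}

\begin{proof}
For each set $U$ of $6-t$ coordinates, Lemma \ref{key} applies to $\EE_U$ and gives $\dim\EE_U=\dim\EE-|U|$. So no nonzero word of $\EE^\perp$ is supported in $U$, and therefore $\wt(x)>6-t$.

Choose $U$ inside the support of $x$. Deleting $U$ from $x$ gives a nonzero word $x'\in(\EE_U)^\perp$, so $\wt(x)-(6-t)\geq4m-2$. If equality holds, then $\one+x'\in\EE_U$. As $\one+x$ vanishes on $U$, this means $\one+x\in\EE$.
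\end{proof}

\section{Description of the extension}

In this section $1\leq t\leq5$, and $\EE$ is a doubly-even $[n,12m-t,d]$ code with $n=24m-t$ and $d\geq4m+4$.

The space $\EE^\perp/\EE$ has dimension $t$ and inherits a nondegenerate inner product. All vectors in a class $X\in\EE^\perp/\EE$ have the same weight modulo $4$, which we denote by $\omega(X)$. If $X\cdot Y=0$, then $\omega(X+Y)=\omega(X)+\omega(Y)$. The Gauss sum in the next proof is the invariant of Brown \cite{Brown} for such forms.

\begin{lemma}\label{basis}
If $\one\notin\EE$, then $\EE^\perp/\EE$ has an orthonormal basis $X_1,\ldots,X_t$ with $\omega(X_i)=3$ for all $i$. This basis is unique up to order, and $X_1+\cdots+X_t=\one+\EE$.
\end{lemma}

\begin{proof}
Since $\one\notin\EE$, the code $\EE^\perp$ contains a word of odd weight. So the inner product on $\EE^\perp/\EE$ is not alternating, and it has an orthonormal basis. Suppose that $a$ of the basis vectors have $\omega=1$, so that the others have $\omega=3$. With $\mathrm i=\sqrt{-1}$, the MacWilliams identity gives
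$$|\EE|(1+\mathrm i)^a(1-\mathrm i)^{t-a}=\sum_{x\in\EE^\perp}\mathrm i^{\wt(x)}=\frac1{|\EE|}\sum_{c\in\EE}(1+\mathrm i)^{n-\wt(c)}(1-\mathrm i)^{\wt(c)}=(1+\mathrm i)^n.$$
Comparing arguments, we get $2a-t\equiv n\equiv-t\pmod8$, so $a\in\{0,4\}$. If $a=4$, replace each of these four vectors by the sum of the other three. The new basis is orthonormal and has $a=0$.

We have $(\one+\EE)\cdot X_i=1$ for all $i$, so $\one+\EE=X_1+\cdots+X_t$. A sum of $l$ distinct $X_i$ has $\omega=3$ only if $l=1$ or $l=t=5$. In the second case the sum is $\one+\EE$. This class is orthogonal to no class of odd weight, so it belongs to no orthonormal basis of the $5$-dimensional space. Uniqueness follows.
\end{proof}

\begin{prop}\label{deven}
Theorem \ref{ext} holds for doubly-even codes.
\end{prop}

\begin{proof}
There is nothing to prove for $t=0$, so let $\EE$ be as above. Assume first that $\one\notin\EE$. Let $T$ be a set of $t$ new coordinates, and put
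$$\CC:=\{(y\mid u)\ :\ u\in\F_2^t,\ y\in u_1X_1+\cdots+u_tX_t\}.$$
This is a linear code of length $24m$ and dimension $12m$, with $\CC_T=\EE$. Each of its words satisfies $\wt(y)\equiv3\wt(u)\pmod4$. So $\CC$ is doubly-even, and hence self-dual.

We show that a nonzero word $(y\mid u)$ has weight greater than $4m$, and so at least $4m+4$. This is clear if $u=0$. If $u\neq0$, then $y\neq0$, and Corollary \ref{dual} gives $\wt(y)\geq4m+4-t$. The weight can then be at most $4m$ only if $t=5$, $\wt(y)=4m-1$ and $\wt(u)=1$. But in that case $y\in\one+\EE$ by the same corollary, so $\wt(u)=5$ by Lemma \ref{basis}, a contradiction. This proves (a).

Let $\CC'$ be any extremal self-dual code with $\CC'_T=\EE$. Counting dimensions, we see that $\CC'$ projects onto $\F_2^T$. For $p\in T$, the vectors $y$ with $(y\mid e_p)\in\CC'$ form a class $Y_p\in\EE^\perp/\EE$, and these classes determine $\CC'$. As $\CC'$ is self-dual and doubly-even by (R1), the $Y_p$ form an orthonormal basis with $\omega(Y_p)=3$. So they are the $X_i$ in some order, which proves (b).

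An automorphism of $\EE$ preserves the inner product and $\omega$, so it permutes the $X_i$. It extends to an automorphism of $\CC$ in exactly one way, namely by the corresponding permutation of $T$. Conversely, an automorphism of $\CC$ that stabilizes $T$ restricts to an automorphism of $\EE$. This proves (c).

It remains to exclude $\one\in\EE$. This would need $4\mid n$, so $t=4$. Fix a coordinate $p$. The code $\EE':=\EE_{\{p\}}$ has odd length $24m-5$ and dimension $12m-5$. By the case already treated, it is an extremal code shortened on five coordinates. By (R1), some word of weight $4m+4$ of that code covers these five coordinates. So $\EE'^\perp$ contains a word $y$ of weight $4m-1$, and $y\in\one+\EE'$ by Corollary \ref{dual}. Inserting a $1$ at $p$ gives a word of weight $4m$ in $\one+\EE=\EE$, which is impossible.
\end{proof}

\section{Description of the calculations}

We now show that the self-orthogonal codes of Theorem \ref{ext} are doubly-even. It is enough to treat the shortest length in each range.

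\begin{lemma}\label{four}
A self-orthogonal $[24m-4,12m-4,d]$ code $\EE$ with $d\geq4m+4$ is doubly-even.
\end{lemma}

\begin{proof}
Suppose not, so that $S_0=0$. For distinct coordinates $p,q$, consider the linear forms $c_p+c_q$ and $\wt(c)/2+c_p$ on $\EE$. Let $\FF$ be their common kernel, with the coordinates $p$ and $q$ deleted.

The weights of $\FF$ are multiples of $4$, and the nonzero ones are at least $4m+2$, hence at least $4m+4$. Also $\dim\FF\geq12m-6$. So Lemma \ref{key} applies to $\FF$. It shows that $\dim\FF=12m-6$, so the two forms are independent. In particular $e_p+e_q\notin\EE^\perp$ and $e_p\notin\Sh$. As $p$ and $q$ were arbitrary, $B_2=S_1=0$.

Deleting $p$ and $q$ from a vector $x$ gives a word of $\FF^\perp$ in two cases: when $x\in\EE^\perp$ and $x_p=x_q$, and when $x\in\Sh$ and $x_p\neq x_q$. Suppose that $x\in\EE^\perp\cup\Sh$ has $1\leq\wt(x)\leq4m-2$. We choose $p$ and $q$ as follows:
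\begin{itemize}
\item if $x\in\Sh$, so that $\wt(x)\geq2$, take $x_p=1$ and $x_q=0$;
\item if $x\in\EE^\perp$ and $\wt(x)=1$, take $x_p=x_q=0$;
\item if $x\in\EE^\perp$ and $\wt(x)\geq3$, take $x_p=x_q=1$.
\end{itemize}
Each choice gives a nonzero word of $\FF^\perp$ of weight at most $4m-3$, contrary to Lemma \ref{key}. Hence $B_j=S_j=0$ for $1\leq j\leq4m-2$.

By \eqref{compl}, the weights in $\EE\setminus\EE_0$ are now among $4m+6,4m+10,\ldots,20m-6$. These are the zeros of $g:=\Phi_{20m-6,\,4m-2}=\sum_jg_jK_j$. Subtracting \eqref{sh} from \eqref{mw}, we get
$$0=2\sum_{c\in\EE\setminus\EE_0}g(\wt(c))=|\EE|\sum_{j=0}^{4m-2}g_j(B_j-S_j)=|\EE|\,g_0.$$
But Lemma \ref{expand} gives $g_0=[z^{4m-2}](1-z)^{-4}(1-z^4)^{1-4m}>0$.
\end{proof}

For $m=3$ we can remove one more coordinate.

\begin{lemma}\label{five}
A self-orthogonal $[67,31,d]$ code $\EE$ with $d\geq16$ is doubly-even.
\end{lemma}

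\begin{proof}
Suppose not, so that $S_0=0$. Put
$$P:=\Phi_{56,11}+2\,\Phi_{52,10},\qquad Q:=\Phi_{54,11}+\tfrac23\,\Phi_{54,10}.$$
The polynomial $P$ vanishes at $16,20,\ldots,52$. At $w=0,56,60,64$, the values of $2^{-31}P(w)$ are $1742,1,7,18$. The polynomial $Q$ vanishes at $18,22,\ldots,54$. At $w=58,62,66$, the values of $2^{-30}Q(w)$ are $-8+\frac23$, $-96+\frac{22}3$ and $-624+44$, which are all negative. Using \eqref{compl}, we obtain
\begin{equation}\label{upper}
\Sigma:=2^{-31}\Big(\sum_{c\in\EE_0}P(\wt(c))+\sum_{c\in\EE\setminus\EE_0}Q(\wt(c))\Big)\leq1742+B_{11}+7B_7+18B_3.
\end{equation}

Write $P=\sum_jP_jK_j$ and $Q=\sum_jQ_jK_j$. By Lemma \ref{expand},
\begin{align*}
P_j&=[z^{11-j}]\ \frac{1+6z+6z^2+6z^3+z^4}{(1-z)(1-z^4)^{12}},\\
Q_j&=[z^{11-j}]\left(\frac{(1-z)(1+z)^2}{(1-z^4)^{12}}+\frac23\cdot\frac{z(1+z)}{(1-z)^4(1-z^4)^{11}}\right).
\end{align*}
With $\beta_j:=(P_j+Q_j)/2$ and $\sigma_j:=(P_j-Q_j)/2$, the values are the following.
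$$\begin{array}{|c|c|c|c|c|}
\hline
j&P_j&Q_j&\beta_j&\sigma_j\\
\hline
0&1742&1902&1822&-80\\
1&1274&1066&1170&104\\
2&806&2146/3&2282/3&136/3\\
3&338&434&386&-48\\
4&248&184&216&32\\
5&176&256/3&392/3&136/3\\
6&104&56&80&24\\
7&32&32&32&0\\
8&19&25/3&41/3&16/3\\
9&13&7/3&23/3&16/3\\
10&7&5/3&13/3&8/3\\
11&1&1&1&0\\
\hline
\end{array}$$
Apply \eqref{mw} to $(P+Q)/2$ and \eqref{sh} to $(P-Q)/2$, and add the results. This gives $\Sigma=\sum_j(\beta_jB_j+\sigma_jS_j)$. The only negative coefficients are $\sigma_0$ and $\sigma_3$, and $S_0=0$. So
$$\Sigma\geq1822+B_{11}+7B_7+18B_3+80(B_2+B_4+B_6)-48S_3.$$
Together with \eqref{upper}, this yields
\begin{equation}\label{last}
48S_3\geq80\,(1+B_2+B_4+B_6).
\end{equation}
In particular $\Sh$ contains a vector $x$ of weight $3$. Adding $x$ to the other vectors of weight $3$ in $\Sh$ gives $S_3-1$ distinct words of $\EE^\perp$ of weight $2$, $4$ or $6$. Then \eqref{last} implies $48S_3\geq80S_3$, a contradiction.
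\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
By Proposition \ref{deven}, we only have to show that $\EE$ is doubly-even. Suppose that it is not. Put $t':=5$ if $m=3$ and $t':=4$ otherwise, so that $t\leq t'$.

Two distinct words of $\EE\setminus\EE_0$ differ in at least $4m+4$ places. So one of them, say $c$, has at least $2m+2\geq t'$ zeros. Shorten $\EE$ on $t'-t$ of these zeros. The result has a subcode of dimension $12m-t'$ that contains the image of $c$, and this subcode is not doubly-even. This contradicts Lemma \ref{four} or Lemma \ref{five}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i) we have $31\leq k\leq n-k\leq36$. So $t:=36-k$ lies between $0$ and $5$, and $n\leq72-t$. Add zero coordinates to $\EE$ to reach length $72-t$. The resulting code is doubly-even by Theorem \ref{ext}, and by Corollary \ref{dual} its dual has no word of weight $1$. Hence no coordinate was added, and $n=72-t$.

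By Theorem \ref{ext}, $\Aut(\EE)$ is isomorphic to the stabilizer of a set $T$ of $t$ coordinates in $\Aut(\CC)$, where $\CC$ is a self-dual $[72,36,16]$ code. So its order is at most $2$ by (R3). If $n$ is odd, then $t$ is odd. An involution stabilizing $T$ would then fix a coordinate, which (R2) forbids.

In case (ii), the subcode $\EE_0$ satisfies (i), and $\Aut(\EE)\leq\Aut(\EE_0)$.
\end{proof}

\begin{remark}
Part (c) of Theorem \ref{ext} fails for $t=6$. Let $\EE$ be the extended Golay code shortened on six points of an octad. The other two points of the octad are equal coordinates of $\EE$, so their transposition lies in $\Aut(\EE)$. It does not extend to the Golay code, since a nontrivial element of $M_{24}$ fixes at most $8$ points.

We do not know whether the bound $k\geq31$ in Theorem \ref{main} can be lowered. Nor do we know whether the extra hypothesis for $t=5$ and $m\neq3$ in Theorem \ref{ext} is needed.
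\end{remark}

Shortening a self-dual $[72,36,16]$ code on any five coordinates gives a self-orthogonal $[67,31,16]$ code. By Theorem \ref{ext}, every such code arises in this way, and two sets of five coordinates give equivalent codes only if they lie in the same orbit of $\Aut(\CC)$. Together with (R3) and Theorem \ref{main}, this gives the following.

\begin{theorem}
A self-dual $[72,36,16]$ code exists if and only if a self-orthogonal $[67,31,16]$ code exists. In that case there are at least $\frac12\binom{72}{5}=6995772$ inequivalent self-orthogonal $[67,31,16]$ codes, and every such code has trivial automorphism group.
\end{theorem}

\end{document}
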